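# Faster approximation schemes for MaxCover with bounded frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron and Faliszewski showed that MaxCover with budget $k$ and element frequency at most $p$ has a $(1-\varepsilon)$-approximation running in time $(O(p/\varepsilon))^k$, up to a polynomial factor. We reduce the base of this exponential to $O((p/\varepsilon)^{0.791}+p/\sqrt\varepsilon)$. For minimizing the uncovered weight, we reduce the base from $O(p/\varepsilon)$, randomized, to $O((p/\sqrt\varepsilon)^{0.791}+p/\varepsilon^{1/3})$, deterministic. Both algorithms are black-box reductions to clique detection. For $p=2$ we determine the optimal exponents of $1/\varepsilon$ in terms of the exponent of clique detection. We also extend the kernel of Skowron and Faliszewski, with size polynomial in $k$, to all set systems of bounded VC dimension.

## 1. Introduction

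An instance consists of a finite universe $U$ with positive rational weights $w$, sets $S_v\subseteq U$ indexed by $v\in V$, and a budget $1\le k\le m=|V|$. It has *frequency at most $p$*, where $p\le m$, if each element lies in at most $p$ sets. For $X\subseteq V$ put

$$S(X)=\bigcup_{v\in X}S_v,\qquad f(X)=w(S(X)),\qquad \mathrm{OPT}=\max_{|X|\le k}f(X).$$

We assume $\mathrm{OPT}>0$ and $0<\varepsilon<1$. We seek $X$ with $|X|\le k$ that satisfies one of two guarantees:

- **MaxCover:** $f(X)\ge(1-\varepsilon)\mathrm{OPT}$.
- **MinNonCovered:** $w(U)-f(X)\le(1+\varepsilon)(w(U)-\mathrm{OPT})$.

The notation $O^*$ hides a polynomial in the input length and $1/\varepsilon$, whose degree does not depend on $k$, $p$ or $\varepsilon$. For unit weights one may assume $\varepsilon\ge 1/(|U|+1)$, so this factor is polynomial in the input length alone.

### 1.1 Previous results

**MaxCover.** The main theorem of Skowron and Faliszewski [21] says that the $\lceil 2pk/\varepsilon+k\rceil$ largest sets contain a $(1-\varepsilon)$-approximate solution. Exhaustive search in this kernel takes time $O^*(2^{O(k)}(p/\varepsilon)^k)$.

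Manurangsi [14] obtained such a kernel for weighted Max $k$-Vertex Cover. Sellier [20] reduced its size to about $(p-1)k/\varepsilon$ and allowed matroid constraints. Inamdar et al. [10] gave branching algorithms that handle further constraints. To our knowledge, $O(p/\varepsilon)$ has remained the best base for an approximation scheme.

**MinNonCovered.** The paper [21] gives a randomized scheme with running time $O^*(2^{O(k)}(p/\varepsilon)^k)$. Kar, Saha and Sahu [12] recently gave a deterministic scheme, allowing weights, with running time $O^*((pk/\varepsilon)^{O(k)})$.

**Exact algorithms.** Let $\omega$ be the matrix multiplication exponent. For unit weights, $u$ elements and sets of size at most $s$, Fischer, Künnemann and Redzic [7] solve the problem exactly in time

$$\Big((p\min\{u^{1/3},\sqrt s\})^k+(p\min\{\sqrt u,s\})^{\omega k/3}\Big)\cdot g(k)\cdot\mathrm{poly}$$

for some function $g$. Combining this with element sampling does not improve on [21], because the standard sampling bound leaves sets of size at least $1/\varepsilon^2$.

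**Larger classes.** For VC dimension $d$, Badanidiyuru, Kleinberg and Lee [4] gave an approximation scheme. Bhore, Chan and Manurangsi [5] improved its running time to $2^{\tilde O(dk/\varepsilon)}\mathrm{poly}$. Approximate kernels of size polynomial in $k$ were known for the smaller class of biclique-free systems: Manurangsi [15] constructed them, answering a question of Jain et al. [11].

### 1.2 New results

**Definition.** Let $h\ge2$ be even and $0<\tau\le1$. The pair $(h,\tau)$ is *admissible* if, for some integer $r>h$ with $\tau r\ge h$, the following problem has a deterministic $O(q^{\tau r})$-time algorithm. Given an $r$-partite $h$-uniform hypergraph with at most $q$ vertices per part, decide whether it has a *clique*: one vertex from each part, every $h$ of which form an edge.

Let $\kappa=\inf\{\tau:(2,\tau)\text{ is admissible}\}$ be the *clique exponent*. Triangle detection by matrix multiplication gives $\kappa\le\omega/3$. Thus $(2,0.791)$ is admissible by [1]. The recent bound $\omega\le9/4$ [18] makes $(2,0.751)$ admissible.

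Fix an admissible pair $(h,\tau)$ and its integer $r$. Hidden constants and polynomials may depend on these.

**Theorem 1.** MaxCover with frequency at most $p$ has a deterministic $(1-\varepsilon)$-approximation with running time

$$O^*\Big(2^{O(k)}\max\big\{(p/\varepsilon)^{\tau},\ p/\varepsilon^{1/h}\big\}^k\Big).$$

**Theorem 2.** MinNonCovered with frequency at most $p$ has a deterministic $(1+\varepsilon)$-approximation with running time

$$O^*\Big(2^{O(k)}\max\big\{(p/\sqrt\varepsilon)^{\tau},\ p/\varepsilon^{1/(h+1)}\big\}^k\Big).$$

In both theorems, the second term of the maximum can be omitted when $p\le h$.

Taking $(h,\tau)=(2,0.791)$ gives the following unconditional bases, up to constant factors.

| Problem | Previous base | New base (deterministic) |
|---|---|---|
| MaxCover | $p/\varepsilon$ | $(p/\varepsilon)^{0.791}+p/\varepsilon^{1/2}=O(p/\varepsilon^{0.791})$ |
| MinNonCovered | $p/\varepsilon$ randomized; $(pk/\varepsilon)^{O(1)}$ deterministic | $(p/\sqrt\varepsilon)^{0.791}+p/\varepsilon^{1/3}=O(p/\varepsilon^{0.396})$ |

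The constants are not optimized. The new bases are smaller for every $p\ge 2$ once $\varepsilon$ is below an absolute constant.

Any faster clique algorithm can be substituted. A randomized one gives randomized schemes, after amplification. For example, the new hyperclique algorithms [2, 6] achieve some $\tau<1$ for every $h$. With them, Theorem 1 gives base $O(p/\varepsilon^{1/h})$ whenever $p\ge\varepsilon^{-\tau/(1-\tau)}$.

The dependence on clique detection is necessary. For fixed $p$, let $\gamma_{\max}(p)$ be the infimum of all $\gamma\ge0$ for which MaxCover has a deterministic scheme with running time $O^*(g(k)\varepsilon^{-\gamma k})$, for some function $g$. Define $\gamma_{\min}(p)$ in the same way for MinNonCovered.

**Theorem 3.** We have $\gamma_{\max}(2)=\kappa$ and $\gamma_{\min}(2)=\kappa/2$. For every $p\ge3$,

$$\kappa\le\gamma_{\max}(p)\le\max\{\kappa,\tfrac12\},\qquad \tfrac\kappa2\le\gamma_{\min}(p)\le\max\{\tfrac\kappa2,\tfrac13\}.$$

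We also extend the kernel of [21]. Bounded-frequency and biclique-free systems both have bounded VC dimension.

**Theorem 4.** Suppose the set system has VC dimension at most $d$, where $d\ge1$, with no bound on frequencies. In deterministic time polynomial in the input length and $1/\varepsilon$, one can find $(2k/\varepsilon)^{O(d/\varepsilon)}$ sets that contain a $(1-\varepsilon)$-approximate solution of MaxCover.

To our knowledge, this gives the first polynomial-size approximate kernel for that class.

### 1.3 Sources of the ideas

Splitting a solution into a few groups and searching for a clique goes back to Nešetřil and Poljak [17]. For $p\le h$, Theorem 1 is a simple combination of that idea with the kernel of [21]. The difficulty for larger $p$ is that one element can be covered by many groups.

From [7] we take the plan of growing "bundles" of sets, distributing them among the groups, and truncating inclusion–exclusion. Their bundles are grown through every element, so their number depends on the set sizes. We introduce approximate bundles, whose number depends on $\varepsilon$ instead. Lemma 6 lists them deterministically with only $2^{O(k)}$ overhead, and inequality (4) controls their total error.

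The proof of Theorem 2 also uses two known branching rules: branching on an uncovered element [21], and branching on the overlap with a largest set [10]. Theorem 4 uses the alternation of greedy steps and approximate traces from [4]. We apply it to one set at a time, rather than to whole solutions.

## 2. Three lemmas

For $X\subseteq V$, let $\operatorname{ov}(X)$ be the weight of the elements that lie in more than $h$ sets of $X$. The first lemma is the exchange argument of [21], extended to keep track of this quantity.

**Lemma 5 (replacement).** Let $T$ index the $N$ heaviest sets, with $T=V$ if $m\le N$. Put $\lambda=pk\,\mathrm{OPT}/N$. For every $Q\subseteq V$ with $|Q|\le k$ there is $Q'\subseteq T$ such that

$$|Q'|\le|Q|,\qquad f(Q')\ge f(Q)-\lambda,\qquad \operatorname{ov}(Q')\le\operatorname{ov}(Q)+\lambda.$$

*Proof.* We may assume $m>N$. Start with $Z=Q\cap T$ and process the indices $v\in Q\setminus T$ one at a time. At each step,

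$$\sum_{u\in T}w(S_u\cap S(Z))\le p\,f(Z)\le p\,\mathrm{OPT}.$$

Hence some $u\in T$ satisfies $w(S_u\cap S(Z))\le\lambda/k$. Replace $Z$ by $Z\cup\{u\}$.

Since $w(S_u)\ge w(S_v)$, the value $f(Z)$ increases by at least $w(S_v)-\lambda/k$. The value $\operatorname{ov}(Z)$ increases by at most $\lambda/k$. Both statements also hold if $u$ was already in $Z$.

Let $Q'$ be the final $Z$. There are at most $k$ steps, and $f(Q)\le f(Q\cap T)+\sum_{v\in Q\setminus T}w(S_v)$. The claims follow. ∎

The next lemma derandomizes branching processes that add several sets in one step. It produces a short list that contains, for each unknown target $Q$, a subset from which further branching inside $Q$ is unlikely to succeed.

**Lemma 6 (enumeration).** Suppose that for each $X\subseteq V$ we can compute in polynomial time rational numbers $\pi_X(Y)\ge0$ with sum at most $1$, indexed by the sets $Y\subseteq V\setminus X$ with $1\le|Y|\le h+1$. Put $\pi_X(Y)=0$ for all other $Y$. Let $y\ge1$ be an integer.

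In time $O^*(2^{O(k)}y^k)$ we can compute a family $\mathcal K$ of subsets of $V$, each of size at most $k$, such that:

1. $\mathcal K$ has at most $2^ky^j$ members of size $j$.
2. Every $Q\subseteq V$ with $|Q|\le k$ contains some $X\in\mathcal K$ with

$$\sum_{Y\subseteq Q\setminus X}\pi_X(Y)\,y^{|Y|}<1.\tag{1}$$

*Proof.* Define numbers $\mu(Z)$ and the family $\mathcal K$ together, in order of increasing $|Z|\le k$. Put $\mu(\emptyset)=1$ and, for $Z\ne\emptyset$,

$$\mu(Z)=\sum_{X\in\mathcal K,\ X\subsetneq Z}\mu(X)\,\pi_X(Z\setminus X).$$

Put $\nu(Z)=\mu(Z)y^{|Z|}$, and include $Z$ in $\mathcal K$ exactly when $\nu(Z)\ge2^{-k}$.

Consider a random walk that starts at $\emptyset$. From $X\in\mathcal K$ it moves to $X\cup Y$ with probability $\pi_X(Y)$, and in all other cases it halts. It visits $Z$ with probability $\mu(Z)$, and it visits at most one set of each size. Thus $\sum_{|Z|=j}\mu(Z)\le1$, which proves the first claim.

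Suppose the second claim fails for $Q$. Then

$$\sum_{Z\subseteq Q}\nu(Z)=1+\sum_{\substack{X\subseteq Q\\X\in\mathcal K}}\nu(X)\sum_{Y\subseteq Q\setminus X}\pi_X(Y)y^{|Y|}\ \ge\ 1+\sum_{\substack{X\subseteq Q\\X\in\mathcal K}}\nu(X).$$

So the subsets of $Q$ outside $\mathcal K$ have total $\nu$-value at least $1$. But there are at most $2^k$ of them, each of value less than $2^{-k}$. This is a contradiction.

To compute $\mathcal K$, process its members by increasing size, passing the mass of each to its polynomially many successors. Let $D_X$ be a common denominator of the numbers $\pi_X(Y)$. The denominator of $\mu(Z)$ divides $\prod_{X\subsetneq Z}D_X$, so all numbers have $O^*(2^k)$ bits. This gives the stated time. ∎

For $A=(A_1,\dots,A_r)$ with $A_i\subseteq V$, let $\sigma(A)$ be the weight of the elements that lie in more than $h$ of the unions $S(A_i)$.

**Lemma 7 (clique step).** Let $\mathcal L_1,\dots,\mathcal L_r$ be nonempty families of subsets of $V$, and let $\Lambda$ be the largest value of $f$ on their members. Let $q\ge1$ be an integer and $\delta=\Theta(\varepsilon)$. In time

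$$O^*\Big(q^{\tau r}\prod_{i=1}^r\lceil|\mathcal L_i|/q\rceil\Big)$$

we can find $B\in\prod_i\mathcal L_i$ such that, for every $A\in\prod_i\mathcal L_i$,

$$f\Big(\bigcup_iB_i\Big)\ge f\Big(\bigcup_iA_i\Big)-2^r\sigma(A)-\delta\Lambda.$$

*Proof.* We may assume $\Lambda>0$. Define

$$\Phi(A)=\sum_{J\subseteq[r],\ 1\le|J|\le h}(-1)^{|J|+1}\,w\Big(\bigcap_{i\in J}S(A_i)\Big).$$

Since $h$ is even, an element in exactly $c\ge1$ of the unions $S(A_i)$ is counted with coefficient

$$\sum_{j=1}^h(-1)^{j+1}\binom cj=1-\binom{c-1}{h}.$$

This equals $1$ for $c\le h$, and lies in $[1-2^r,1]$ otherwise. Therefore

$$f\Big(\bigcup_iA_i\Big)-2^r\sigma(A)\le\Phi(A)\le f\Big(\bigcup_iA_i\Big).\tag{2}$$

Round each signed term of $\Phi$ down to a multiple of $\delta\Lambda/2^r$, and call the resulting sum $\widetilde\Phi$. Then $\Phi-\delta\Lambda\le\widetilde\Phi\le\Phi$. By (2), any maximizer $B$ of $\widetilde\Phi$ has the required property.

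To find one, cut each family into blocks of at most $q$ members. Try every choice of one block per family, and every assignment of values to the rounded terms. Each term has $O(1/\delta)$ possible values and $r$ is fixed, so there are polynomially many assignments.

For each choice, build an $r$-partite hypergraph on the chosen blocks. For an $h$-set $H\subseteq[r]$, the tuple $(A_i)_{i\in H}$ is an edge if all terms with $J\subseteq H$ have their assigned values. The cliques are exactly the tuples that realize the whole assignment.

Building the hypergraph takes time $O^*(q^h)\le O^*(q^{\tau r})$. If a clique exists, repeatedly halving the parts finds one with polynomially many calls to the decision algorithm. Return the best tuple found. ∎

## 3. Proof of Theorem 1

Set

$$\delta=\frac{\varepsilon}{2^{r+2}h},\qquad x=\lceil p/\delta\rceil,\qquad y=\begin{cases}\lceil p\,\delta^{-1/h}\rceil&\text{if }p>h,\\1&\text{if }p\le h.\end{cases}$$

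Note that $y\le x$. Let $T$ index the $xk$ heaviest sets. By Lemma 5 there is $Q^\star\subseteq T$ with $|Q^\star|\le k$ and $f(Q^\star)\ge(1-\delta)\mathrm{OPT}$.

### Step 1: listing bundles

For each $v\in V$, apply Lemma 6 on the index set $V\setminus\{v\}$, with the following probabilities. Write $G=X\cup\{v\}$. For each $h$-set $Y\subseteq V\setminus G$ put

$$\pi_X(Y)=\frac{w\big(S(G)\cap\bigcap_{u\in Y}S_u\big)}{p^h f(G)}.$$

All other values are zero, and $\pi_X=0$ if $f(G)=0$. Each element belongs to at most $p^h$ of these intersections, so the values sum to at most $1$.

Call the resulting sets $X\cup\{v\}$, over all $v$ and all listed $X$, *bundles*. There are at most $m2^ky^j$ bundles of size $j$.

We claim that every nonempty $Q\subseteq V$ with $|Q|\le k$ contains a bundle $G$ such that

$$w\big(\{e\in S(G): e\text{ lies in at least }h\text{ sets of }Q\setminus G\}\big)\le\delta f(G).\tag{3}$$

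To see this, choose $v\in Q$ and apply (1) to $Q\setminus\{v\}$. If $p>h$, the left side of (3) is at most $(p/y)^hf(G)\le\delta f(G)$. If $p\le h$, it is zero.

### Step 2: few elements meet many bundles

Apply (3) repeatedly to what remains of $Q^\star$. This partitions $Q^\star$ into bundles $G_1,\dots,G_s$. Let $D_i$ consist of the elements of $S(G_i)$ that lie in at least $h$ sets of $G_{i+1}\cup\dots\cup G_s$. Then $w(D_i)\le\delta f(G_i)$.

Let $c(e)$ be the number of indices $i$ with $e\in S(G_i)$, and put

$$E=\sum_{e}w(e)\max\{c(e)-h,0\}.$$

If $c(e)>h$, then $e\in D_i$ for each of the first $c(e)-h$ indices $i$ with $e\in S(G_i)$. Consequently,

$$E\le\sum_iw(D_i)\le\delta\sum_if(G_i)=\delta\sum_ew(e)c(e)\le\delta\big(hf(Q^\star)+E\big).\tag{4}$$

Since $\delta\le1/2$, we obtain $E\le2h\delta\,\mathrm{OPT}$.

### Step 3: forming groups

Start with $r$ empty groups. Add the bundles one at a time, each to a group of currently smallest cardinality. Let $A_1,\dots,A_r$ be the final groups, and put $a_i=|A_i|$ and $b=\min_ia_i$.

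No bundle is split, so

$$\sigma(A)\le E\le2h\delta\,\mathrm{OPT}.\tag{5}$$

Moreover, each nonempty $A_i$ consists of its last bundle together with at most $b$ other indices. Indeed, it was a smallest group just before receiving that bundle, and the minimum group size never decreases.

### Step 4: the algorithm

Compute all bundles. Try every vector $(a_1,\dots,a_r)$ of nonnegative integers with sum at most $k$, and put $b=\min_ia_i$.

Let $\mathcal L_i$ consist of all disjoint unions $R\cup G$ of size $a_i$, where $R\subseteq T$, $|R|\le b$, and $G$ is a bundle or is empty. If all these families are nonempty, apply Lemma 7 with $q=x^b$. Return the best union found over all vectors. It has at most $k$ indices.

**Approximation.** For the vector from Step 3 we have $A_i\in\mathcal L_i$ for all $i$, and $\Lambda\le\mathrm{OPT}$. By Lemma 7 and (5), the output has value at least

$$(1-\delta-2^{r+1}h\delta-\delta)\,\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

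**Running time.** Using $y\le x$ and $\sum_jk^j/j!<3^k$, we get

$$|\mathcal L_i|\le\sum_{j=0}^b\frac{(xk)^j}{j!}\,m2^ky^{a_i-j}\le m6^k\,x^by^{a_i-b}.$$

The families can be generated within this bound, up to a polynomial factor. Generating them and applying Lemma 7 therefore takes time

$$O^*\big(2^{O(k)}\,x^{\tau rb}\,y^{k-rb}\big)\le O^*\big(2^{O(k)}\max\{x^\tau,y\}^k\big),$$

where we used $rb\le k$. There are at most $(k+1)^r$ vectors, and listing the bundles also fits within this bound. Finally, $x=O(p/\varepsilon)$ and $y=O(p/\varepsilon^{1/h})$, with $y=1$ when $p\le h$. ∎

## 4. Proof of Theorem 2

Set

$$\delta=\frac{\varepsilon}{2^{r+3}},\qquad x=\lceil p/\sqrt\delta\rceil,\qquad y=\begin{cases}\lceil6p\,\delta^{-1/(h+1)}\rceil&\text{if }p>h,\\6p&\text{if }p\le h.\end{cases}$$

For $X\subseteq V$, the *residual instance* is obtained by deleting the elements of $S(X)$ and reducing the budget to $k-|X|$. Write

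$$w_X(Z)=w(Z\setminus S(X)),\qquad f_X(Q)=w_X(S(Q)),\qquad W_X=w_X(U).$$

Let $\operatorname{ov}_X$ denote $\operatorname{ov}$ in this instance. Let $v_X$ maximize $w_X(S_v)$, and call the maximum $\Delta_X$.

### The algorithm

If $\Delta_X=0$, put $\pi_X=0$. Otherwise, for indices outside $X$, define

$$\pi_X(\{v\})=\frac{w_X(S_v)}{3pW_X}+\frac{w_X(S_v\cap S_{v_X})}{3p\Delta_X},$$

$$\pi_X(Y)=\frac{w_X\big(\bigcap_{v\in Y}S_v\big)}{3p^{h+1}W_X}\qquad\text{for }|Y|=h+1.$$

All other values are zero. By the frequency bound, each of the three kinds of term sums to at most $1/3$. Compute $\mathcal K$ by Lemma 6.

For each $X\in\mathcal K$, put $\ell=k-|X|$ and do the following.

1. Let $T_X$ index the $xk$ heaviest residual sets.
2. Write $\ell=\ell_1+\dots+\ell_r$ with integers $0\le\ell_i\le\lceil\ell/r\rceil$. Let $\mathcal L_i$ consist of all subsets of $T_X$ of size at most $\ell_i$.
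3. Apply Lemma 7 to the residual instance with $q=x^{\lceil\ell/r\rceil}$, and record $X\cup\bigcup_iB_i$.

Return the best recorded solution.

### Running time

We have $|\mathcal L_i|\le\sum_{j\le\ell_i}(xk)^j/j!\le3^kq$. All members of $\mathcal K$ of size $j$ therefore take total time

$$O^*\big(2^{O(k)}y^jx^{\tau(k-j+r)}\big)\le O^*\big(2^{O(k)}\max\{x^\tau,y\}^k\big),$$

because $x^{\tau r}$ is polynomial. This is the claimed bound. When $p\le h$, the number $y$ is bounded by a constant.

### Approximation

Let $Q^\star$ be optimal, and put $u^\star=w(U)-\mathrm{OPT}$. Lemma 6 gives $X\in\mathcal K$ with $X\subseteq Q^\star$ that satisfies (1) for $Q^\star$. The set $Q=Q^\star\setminus X$ is optimal for the residual instance.

If $\Delta_X=0$, then $X$ is already optimal. Otherwise write $W=W_X$ and $\Delta=\Delta_X$. Each of the three kinds of term contributes less than $1$ to (1). By the choice of $y$, this gives

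$$f_X(Q)<W/2,\qquad w_X(S(Q)\cap S_{v_X})<\Delta/2,\qquad \operatorname{ov}_X(Q)\le\delta W.\tag{6}$$

For $p\le h$, the last inequality holds because $\operatorname{ov}_X(Q)=0$.

The first inequality gives $u^\star=W-f_X(Q)>W/2$.

The second implies that $w_X(S_v)>\Delta/2$ for every $v\in Q$. Indeed, replacing $v$ by $v_X$ loses at most $w_X(S_v)$ and gains more than $\Delta/2$, and $Q$ is optimal.

We claim that some $Q'\subseteq T_X$ satisfies

$$|Q'|\le\ell,\qquad f_X(Q')\ge f_X(Q)-2\delta W,\qquad \operatorname{ov}_X(Q')\le3\delta W.\tag{7}$$

If $Q\subseteq T_X$, take $Q'=Q$. Otherwise $T_X$ has $xk$ members, all of residual weight greater than $\Delta/2$. The frequency bound gives $xk\Delta/2\le pW$. Hence the residual optimum satisfies

$$f_X(Q)\le k\Delta\le2pW/x.$$

Lemma 5, applied to the residual instance, now has

$$\lambda\le(p/x)f_X(Q)\le2(p/x)^2W\le2\delta W.$$

Together with (6), this proves (7).

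Partition $Q'$ into sets $A_i$ with $|A_i|\le\ell_i$. In the residual instance, $\sigma(A)\le\operatorname{ov}_X(Q')\le3\delta W$ and $\Lambda\le W$. By Lemma 7, the solution recorded for $X$ falls short of $\mathrm{OPT}$ by at most

$$(2+3\cdot2^r+1)\,\delta W\le2^{r+2}\delta W\le2^{r+3}\delta u^\star=\varepsilon u^\star.$$

Its uncovered weight is therefore at most $(1+\varepsilon)u^\star$. ∎

## 5. Proof of Theorem 3

The upper bounds follow from Theorems 1 and 2 with $h=2$ and $\tau$ tending to $\kappa$. For the lower bounds we use the standard reduction to partial vertex cover [8], tracking the accuracy it requires.

Take a $k$-partite graph with at most $q$ vertices per part and $n\le kq$ vertices in total. Create one set per vertex. For each nonadjacent pair of vertices, including pairs in the same part, create an element that belongs to exactly their two sets. Pad each set to size $n$ with private elements, and give all elements weight $1$.

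The frequency is at most $2$, and $|U|\le n^2$. Also $\mathrm{OPT}\le kn$, with equality exactly when $k$ of the sets are pairwise disjoint. This happens exactly when the graph has a $k$-clique.

By integrality, a MaxCover approximation with $\varepsilon=1/(kn+1)$ is optimal. So is a MinNonCovered approximation with $\varepsilon=1/(n^2+1)$.

Consider a scheme with running time $O^*(g(k)\varepsilon^{-\gamma k})$. For each fixed $k$, it detects $k$-cliques in time $O(q^{\gamma k+c})$ in the first case, and $O(q^{2\gamma k+c})$ in the second. Here $c\ge2$ is independent of $k$. Letting $k\to\infty$ gives $\kappa\le\gamma$ and $\kappa\le2\gamma$, respectively. ∎

## 6. Proof of Theorem 4

We use Haussler's packing theorem [9], with its constants rounded up. Suppose a family has VC dimension at most $d$, and its pairwise symmetric differences have measure at least $\rho\in(0,1]$ under some probability measure. Then it has at most $3(d+1)(6/\rho)^d$ members.

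Run $k$ steps of the greedy algorithm, which repeatedly chooses a set covering the most new weight. Let $Z_0$ be the covered set and $g=w(Z_0)$. The greedy gains do not increase, so $w(S_v\setminus Z_0)\le g/k$ for all $v$. Hence $g\le\mathrm{OPT}\le2g$. Put

$$t=\lceil4/\varepsilon\rceil,\qquad \eta=\frac g{kt},\qquad M=2kt,\qquad L=Mt^2,\qquad C=3(d+1)(12L)^d.$$

**Clustering.** Let $\theta>0$ and $P\subseteq U$ with $w(P)\le L\theta$. Any $F\subseteq V$ can be partitioned in polynomial time into at most $C$ classes, each of diameter at most $\theta$ in the distance $w((S_u\triangle S_v)\cap P)$.

To do so, choose a maximal subfamily with pairwise distances greater than $\theta/2$, and assign each index to a nearest chosen one. If $w(P)>0$, the packing theorem with $\rho=1/(2L)$ bounds the number of classes. If $w(P)=0$, there is one class.

**Claim.** Let $0\le j\le t$ be an integer, $Z\subseteq U$, and $\emptyset\ne F\subseteq V$. Suppose $w(S_v\setminus Z)\le j\eta$ for all $v\in F$. We can compute $R\subseteq F$ with $|R|\le MC^j$ and the following property. For every $v\in F$ and every $Y\subseteq U$ with $w(Y)\le2g$, some $u\in R$ satisfies

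$$w(S_u\setminus(Z\cup Y))\ge w(S_v\setminus(Z\cup Y))-(2+j/t)\eta.\tag{8}$$

*Proof.* We use induction on $j$. For $j=0$, any one member of $F$ suffices.

For $j\ge1$, run $M$ greedy steps within $F$ on the universe $U\setminus Z$, allowing repetitions. Let $u_1,\dots,u_M$ be the chosen indices. Let $P_1,\dots,P_M$ be the disjoint sets they newly cover, and put $P=\bigcup_iP_i$.

*Case 1: $w(P_M)>(j-1)\eta$.* Then every $P_i$ has weight greater than $(j-1)\eta$. Return $R=\{u_1,\dots,u_M\}$. Given $Y$, some $i$ has $w(P_i\cap Y)\le2g/M=\eta$. Thus $w(S_{u_i}\setminus(Z\cup Y))\ge(j-2)\eta$, which implies (8).

*Case 2: $w(P_M)\le(j-1)\eta$.* By the greedy choice, $w(S_v\setminus(Z\cup P))\le(j-1)\eta$ for all $v\in F$. Also $w(P)\le Mt\eta=L\eta/t$. Cluster $F$ on $P$ with $\theta=\eta/t$. Apply induction to each class, with $Z\cup P$ and $j-1$, and return the union of the results.

Given $v$ and $Y$, induction supplies an index $u$ in the class of $v$. Passing from $S_v$ to $S_u$ loses at most $(2+(j-1)/t)\eta$ outside $Z\cup P\cup Y$, and at most $\eta/t$ on $P\setminus Y$. Adding these losses gives (8). ∎

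Now cluster $V$ on $Z_0$ with $\theta=\eta$, which is allowed because $g=kt\eta\le L\eta$. Apply the claim to each class with $Z=Z_0$ and $j=t$. Let $T$ be the union of the results. Then

$$|T|\le MC^{t+1}=(2k/\varepsilon)^{O(d/\varepsilon)}.$$

At each recursion depth the classes are nonempty and disjoint. So there are at most $m(t+1)$ calls, and the running time is polynomial.

For every $v\in V$ and every $Y$ with $w(Y)\le2g$, some $u\in T$ satisfies

$$w(S_u\setminus Y)\ge w(S_v\setminus Y)-4\eta.$$

Indeed, the loss is at most $3\eta$ outside $Z_0$ and at most $\eta$ inside it.

Replace the members of an optimal solution one at a time. At each step, take $Y$ to be the union of the other current members, so that $w(Y)\le\mathrm{OPT}\le2g$. The result lies in $T$, and the total loss is at most $4k\eta=4g/t\le\varepsilon\,\mathrm{OPT}$. ∎

**Reducing the universe.** Delete the elements outside $S(T)$, and merge elements that belong to the same sets of $T$. The dual system has VC dimension less than $2^{d+1}$ [3]. By the Sauer–Shelah lemma, $n'\le(|T|+1)^{2^{d+1}}$ elements remain, each of weight at most $2g$.

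Round their weights down to multiples of $\varepsilon g/n'$. This lowers every solution value by at most $\varepsilon\,\mathrm{OPT}$, and after scaling the weights are integers at most $2n'/\varepsilon$. For fixed $d$ and $\varepsilon<1/2$, the result is a $(1-2\varepsilon)$-approximate kernel of total size polynomial in $k$, in the sense of [13].

## 7. A remark on fixed accuracy

Theorems 1–3 concern bounds that are uniform in $\varepsilon$. When $p$ and $\varepsilon$ are both fixed, the dependence on $k$ is bounded by the complexity of 3-SAT. A recent preprint [19] announces that the Exponential Time Hypothesis is false. We have not verified that claim, so we state its consequence as an implication. None of the preceding results depends on it.

**Proposition 8.** Suppose that $n$-variable 3-SAT can be solved in time $O(2^{\alpha n})$ for every $\alpha>0$. Then, for all fixed $p$, $\varepsilon$ and $\beta>0$, MaxCover with frequency at most $p$ has a randomized $(1-\varepsilon)$-approximation with running time $O^*(2^{\beta k})$.

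*Proof.* Put $\delta=\varepsilon/3$, $x=\lceil p/\delta\rceil$ and $N=xk$. Let $T$ index the $N$ heaviest sets. Then $f(T)\le x\,\mathrm{OPT}$.

We use element sampling, as in [16]. Draw $s=\lceil(N+2)x^2/\delta^2\rceil$ independent elements from $S(T)$, with probability proportional to weight. For $X\subseteq T$, estimate $f(X)$ by $f(T)$ times the fraction of samples that $X$ covers.

By Hoeffding's inequality and a union bound, all estimates have error at most $\delta f(T)/x\le\delta\,\mathrm{OPT}$, except with probability at most $2^{N+1}\exp(-2N-4)<0.04$. In that case, by Lemma 5, any $X\subseteq T$ of size at most $k$ that covers the most samples has value at least $(1-3\delta)\mathrm{OPT}$.

Counting has linear-size Boolean circuits. So the condition "$|X|\le k$ and $X$ covers at least $j$ samples" can be encoded by a 3-CNF formula with $O(N+ps)=O(kp^4/\varepsilon^5)$ variables and clauses. Try every $j\le s$, recover assignments by self-reduction, and take $\alpha$ sufficiently small. ∎

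## References

1. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
2. J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082.
3. P. Assouad. Densité et dimension. *Ann. Inst. Fourier* 33, 1983.
4. A. Badanidiyuru, R. Kleinberg, H. Lee. Approximating low-dimensional coverage problems. SoCG 2012.
5. S. Bhore, T. M. Chan, P. Manurangsi. Approximation algorithms for geometric maximum coverage. arXiv:2607.29160.
6. N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880.
7. N. Fischer, M. Künnemann, M. Redzic. Conditionally tight algorithms for Maximum $k$-Coverage and Partial $k$-Dominating Set via arity-reducing hypercuts. arXiv:2601.16923.
8. J. Guo, R. Niedermeier, S. Wernicke. Parameterized complexity of vertex cover variants. *Theory Comput. Syst.* 41, 2007.
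9. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69, 1995.
10. T. Inamdar, P. Jain, D. Lokshtanov, A. Sahu, S. Saurabh, A. Upasana. Satisfiability to coverage in presence of fairness, matroid, and global constraints. ICALP 2024; arXiv:2403.07328.
11. P. Jain, L. Kanesh, F. Panolan, S. Saha, A. Sahu, S. Saurabh, A. Upasana. Parameterized approximation scheme for biclique-free Max $k$-Weight SAT and Max Coverage. SODA 2023.
12. R. Kar, S. Saha, A. Sahu. Parameterized approximation for minimizing uncovered elements and unsatisfied constraints. arXiv:2611.17951.
13. D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh. Lossy kernelization. STOC 2017.
14. P. Manurangsi. A note on Max $k$-Vertex Cover: faster FPT-AS, smaller approximate kernel and improved approximation. SOSA 2019; arXiv:1810.03792.
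15. P. Manurangsi. Improved FPT approximation scheme and approximate kernel for biclique-free Max $k$-Weight SAT: greedy strikes back. arXiv:2403.06335.
16. A. McGregor, H. T. Vu. Better streaming algorithms for the maximum coverage problem. ICDT 2017.
17. J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.* 26, 1985.
18. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026. See also R. Pass, arXiv:2610.28627.
19. OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
20. F. Sellier. Parameterized matroid-constrained maximum coverage. ESA 2023; arXiv:2308.06520.
21. P. Skowron, P. Faliszewski. Approximating the MaxCover problem with bounded frequencies in FPT time. arXiv:1309.4405. Journal version in *J. Artif. Intell. Res.* 60, 2017.
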